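\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rs}{rs}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\poly}{poly}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\cC{\mathcal{C}} \def\cF{\mathcal{F}} \def\cH{\mathcal{H}}
\def\cS{\mathcal{S}} \def\cT{\mathcal{T}}
\def\ZZ{\mathbb{Z}} \def\FF{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[The density threshold for sublinear estimation]{The density threshold
for sublinear estimation of parameters associated with monotone properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
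The distance of a dense graph from a monotone property, and the logarithm of
the number of its spanning subgraphs with the property, can be estimated from
a bounded number of queries. We ask how dense a graph must be for these
parameters to be estimable, within a small fraction of the number of edges,
without reading a positive fraction of the graph. For triangle-freeness we show
that the answer is, up to a fixed power, the Ruzsa--Szemer\'edi density $r(n)$:
the largest density of an $n$-vertex graph in which every edge lies in exactly
one triangle. At density $p\gg r(n)$ it suffices to make $o(pn^2)$ queries,
whereas at density $p\le r(n)^C$ every algorithm needs $\Omega(pn^2)$ queries.
The same linear lower bound holds for every finite family of non-bipartite
forbidden graphs, at all densities up to $e^{-C\sqrt{\log n}}$. For these
families we also show that it is NP-hard to approximate the number of edges
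that must be deleted within an additive error of $n^2e^{-C\sqrt{\log n}}$,
which strengthens the $n^{2-\delta}$ bound of Alon, Shapira and Sudakov. The
lower bounds rest on a way of packing an expander with $N^2$ vertices into the
edge set of a graph with $N^{1+o(1)}$ vertices, using an arbitrary
Ruzsa--Szemer\'edi graph.
\end{abstract}
\maketitle

\section{Introduction and main results}

A basic aim of property testing is to learn the value of a graph parameter
while reading only a small part of the graph. We consider two parameters
attached to a monotone property. Let $\cF$ be a family of graphs, and call a
graph \emph{$\cF$-free} if it has no subgraph isomorphic to a member of $\cF$.
For an $n$-vertex graph $\Gamma$, let $\Forb(\Gamma,\cF)$ be the set of its
$\cF$-free spanning subgraphs, let $\ex(\Gamma,\cF)$ be the largest number of
edges in one of them, and put
\begin{equation}\label{eq:parameters}
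 z_\cF(\Gamma)=\frac{\log_2|\Forb(\Gamma,\cF)|}{n^2},
 \qquad
 d_\cF(\Gamma)=\frac{2\,(e(\Gamma)-\ex(\Gamma,\cF))}{n^2}.
\end{equation}
Thus $d_\cF$ is the normalized edit distance from being $\cF$-free. If $\cF$
has a bipartite member, then $\cF$-free graphs have $O(n^{2-c})$ edges for some
$c>0$, and both parameters are trivial on dense graphs. We shall therefore
assume that it has none.

For a fixed additive error $\eps$, both parameters can be estimated with a
number of queries that does not depend on $n$. For $d_\cF$ this is due to
Fischer and Newman~\cite{FN} and to Alon, Shapira and Sudakov~\cite{ASS}.
Hoppen, Kohayakawa, Lang, Lefmann and Stagni~\cite{HKLLS} treated $z_\cF$,
bounded its sample complexity in terms of the Removal Lemma, and noted that
$z_\cF(\Gamma)=\ex(\Gamma,\cF)/n^2+o(1)$. After further progress by Gishboliner,
Kushnir and Shapira~\cite{GKS}, Carenini and Seth~\cite{CS} proved that
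estimating the distance to a property costs only polynomially more than testing
it.

On a graph of density $p=o(1)$ both parameters are $O(p)$, so the meaningful
error is $\eps p$. The results above then give bounds governed by the Removal
Lemma at distance about $\eps p$, and with the known estimates for that lemma
these exceed the size of the input unless $p$ tends to zero extremely slowly.
Testing does not become so expensive: Alon, Kaufman, Krivelevich and
Ron~\cite{AKKR} showed that triangle-freeness can be tested with $O(n^{6/7})$
queries at every density. For estimation, Marko and Ron~\cite{MR} and Levi and
Meiri~\cite{LM} gave algorithms whose cost depends on the maximum degree or on
the arboricity, but which lose a constant multiplicative factor. Marko and Ron
also noted that the work of Bogdanov, Obata and Trevisan~\cite{BOT} gives a
lower bound of $\Omega(n)$ for estimating the distance from triangle-freeness
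accurately in graphs of bounded degree. So accurate estimation is cheap when
$p$ is constant and costs as much as reading the graph when $p$ has order
$1/n$. Our aim is to find where the change takes place.

We allow the usual three kinds of queries: an algorithm may ask whether two
vertices are adjacent, for the degree of a vertex, or for the $i$th entry of the
adjacency list of a vertex. It may be randomized and adaptive, and its running
time is not restricted. For a parameter $z$, let $Q_z(n,p,\eps)$ be the least
number of queries with which one can estimate $z(\Gamma)$ within an additive
error of $\eps p$, with probability at least $2/3$, for every $n$-vertex graph
$\Gamma$ of maximum degree at most $pn$. For $pn\ge1$, reading the whole graph
gives $Q_z(n,p,\eps)=O(pn^2)$.

Let $\rs(n)$ be the largest number of edges in an $n$-vertex graph in which
every edge lies in exactly one triangle, and let $r(n)=\rs(n)/n^2$. Determining
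this function is the $(6,3)$-problem of Ruzsa and Szemer\'edi~\cite{RS}. Their
construction, which uses Behrend's sets~\cite{Behrend}, and Fox's proof of the
Removal Lemma~\cite{Fox} give
\begin{equation}\label{eq:rs}
 e^{-O(\sqrt{\log n})}\le r(n)\le e^{-\Omega(\log^* n)}.
\end{equation}
Our main result says that, wherever $r(n)$ lies in this range, it is the
threshold for sublinear estimation up to a fixed power.

\begin{theorem}\label{thm:threshold}
There are constants $C,\eps_0>0$ such that the following holds for
$\cF=\{K_3\}$, for $z\in\{z_\cF,d_\cF\}$ and for every non-increasing function
$p=p(n)\in(0,1]$.
\begin{enumerate}[(a)]
\item If $p(n)/r(n)\to\infty$, then $Q_z(n,p,\eps)=o(pn^2)$ for every fixed
$\eps>0$.
\item If $C/n\le p(n)\le r(n)^C$ for all large $n$, then
$Q_z(n,p,\eps_0)\ge\eps_0\,pn^2$ for all large $n$.
\end{enumerate}
\end{theorem}

In particular, a sublinear algorithm at density $1/\log\log n$ would improve
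the upper bound in~\eqref{eq:rs} for infinitely many $n$, and a linear lower
bound at a density $e^{-o(\sqrt{\log n})}$ would likewise improve the lower
bound in~\eqref{eq:rs}. In the range covered by Behrend's construction we
determine the order of the query complexity for all finite families.

\begin{theorem}\label{thm:general}
Let $\cF$ be a finite non-empty family of non-bipartite graphs. There are
$C,\eps_0>0$ such that, if $z\in\{z_\cF,d_\cF\}$, $n$ is large and
$C/n\le p\le e^{-C\sqrt{\log n}}$, then
\[
 Q_z(n,p,\eps_0)\ge\eps_0\,pn^2 .
\]
\end{theorem}

So there is a fixed accuracy at which one must read a positive fraction of the
edges, even when there are $n^{2-o(1)}$ of them.

The method also applies when the whole graph is known. Alon, Shapira and
Sudakov~\cite{ASS} approximated $d_\cF$ within any fixed $\eps$ in time
$f(\eps)n^2$. They also proved that, if $\cF$ has no bipartite member, then
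achieving an error of $n^{-\delta}$ is NP-hard for every fixed $\delta>0$. For
finite families we show that hardness sets in earlier.

\begin{theorem}\label{thm:time}
Let $\cF$ be a finite non-empty family of non-bipartite graphs. There is $C>0$
such that it is NP-hard to approximate either $z_\cF$ or $d_\cF$ on $n$-vertex
graphs within an additive error of $e^{-C\sqrt{\log n}}$.
\end{theorem}

Under the Exponential Time Hypothesis this rules out approximation schemes with
running time $2^{\poly(1/\eps)}\poly(n)$, or even $n^{\poly(1/\eps)}$, since at
$\eps=e^{-C\sqrt{\log n}}$ they would run in time $2^{n^{o(1)}}$.

Ruzsa--Szemer\'edi graphs have long been used for lower bounds in
testing~\cite{Alon,AKKR}, and their extremal functions are known to govern the
cost of some matching problems~\cite{GKK,BG}. Placing a separate gadget on each
triangle of such a graph cannot give a linear lower bound, because an algorithm
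can sample a few gadgets and average. The gadgets must interact along an
expander that involves a positive fraction of all edges, and no unintended copy
of a forbidden graph may arise. Achieving both is the main new step of this
paper.

Section~\ref{sec:tools} collects notation and known results. In
Section~\ref{sec:upper} we prove Theorem~\ref{thm:threshold}(a). In
Section~\ref{sec:lower} we state an embedding result,
Theorem~\ref{thm:embedding}, and deduce all the lower bounds from it. Its proof
occupies Section~\ref{sec:embedding}, and Section~\ref{sec:remarks} discusses
what remains open.

\section{Notation and tools}\label{sec:tools}

We write $x=y\pm\eta$ for $|x-y|\le\eta$, and $H$ for the binary entropy
function. The blow-up $G[t]$ is obtained from a graph $G$ by replacing each
vertex by $t$ independent copies and each edge by a complete bipartite graph.
A \emph{digraph} may have parallel arcs but has no loops. Its degrees and its
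vertex cover number $\vc(\cdot)$ are those of the underlying multigraph.

We use two results from the container method of Balogh, Morris and
Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. The first is a special
case of the container lemma for $3$-uniform hypergraphs
(see~\cite[Section~2]{BMSsurvey}). A hypergraph is \emph{linear} if any two of
its edges share at most one vertex.

\begin{lemma}\label{lem:container}
For every $c>0$ there is $\delta\in(0,1)$ such that for every $\gamma>0$ there
is $d_0$ with the following property. Let $\cH$ be a linear $3$-uniform
hypergraph with $v$ vertices, average degree $d\ge d_0$ and maximum degree at
most $cd$. Then there is a family of at most $2^{\gamma v}$ vertex sets, each of
size at most $(1-\delta)v$, such that every independent set of $\cH$ is
contained in one of them.\qed
\end{lemma}

A copy of $K$ in $K[t]$ is \emph{canonical} if each vertex of $K$ is
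represented by one of its own copies.

\begin{lemma}\label{lem:local}
Let $F$ be a non-bipartite graph with a homomorphism to an $h$-vertex graph $K$,
and let $\xi>0$. For all large $t$ there is a family of at most $2^{\xi t^2}$
spanning subgraphs of $K[t]$, each with at most $\xi t^h$ canonical copies of
$K$, such that every $F$-free subgraph of $K[t]$ is contained in one of them.
\end{lemma}

\begin{proof}
The graph $F$ is contained in a blow-up of $K$. By supersaturation for complete
$h$-partite $h$-uniform hypergraphs~\cite{ES}, there is $\xi'>0$ such that, for
large $t$, a subgraph of $K[t]$ with more than $\xi t^h$ canonical copies of $K$
has more than $\xi'(ht)^{|V(F)|}$ copies of $F$. By~\cite[Theorem~2.3]{ST}, the
$F$-free graphs on $ht$ vertices are covered by $2^{o(t^2)}$ graphs, each with
at most $\xi'(ht)^{|V(F)|}$ copies of $F$. Intersect these graphs with $K[t]$.
\end{proof}

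Ruzsa--Szemer\'edi graphs will enter through the following notion.

\begin{definition}\label{def:system}
Let $k\ge3$. A set $\cS\subseteq\ZZ_N^k$, with coordinates indexed by $\ZZ_k$,
is a \emph{$k$-system} of \emph{order} $N$ and \emph{density} $|\cS|/N^2$ if
\begin{enumerate}
\item two distinct members of $\cS$ agree in at most one coordinate, and
\item whenever $s^0,\dots,s^{k-1}\in\cS$ satisfy $s^{i-1}_i=s^i_i$ for all
$i\in\ZZ_k$, they are all equal.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:systems}
For all large $N$ there is a $3$-system of order $N$ and density at least
$2r(N)/27$. For every $k\ge3$ there is $c_k$ such that, for all large $N$, a
$k$-system of order $N$ and density at least $e^{-c_k\sqrt{\log N}}$ can be
constructed in time polynomial in $N$.
\end{lemma}

\begin{proof}
Take a graph on $\ZZ_N$ attaining $\rs(N)$. It has $\rs(N)/3$ triangles, and
some colouring of its vertices by $\ZZ_3$ gives three different colours to at
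least $2/9$ of them. These triangles, with their vertices ordered by colour,
form a $3$-system.

Behrend's construction~\cite{Behrend} (see~\cite{Alon} for this form) gives, in
polynomial time, a set $X$ of $Ne^{-O_k(\sqrt{\log N})}$ integers in
$[1,N/(2k)]$ in which $y_0+\dots+y_{k-2}=(k-1)y_{k-1}$ has only constant
solutions. Let $\cS$ consist of the progressions $(x,x+y,\dots,x+(k-1)y)$ with
$0\le x<N/2$ and $y\in X$. Their entries are less than $N$, so (1) holds. In the
situation of (2), the common differences $y_i$ of the progressions $s^i$ satisfy
$y_0+\dots+y_{k-2}=s^{k-1}_{k-1}-s^{k-1}_0=(k-1)y_{k-1}$. Hence they are equal,
and so are the $s^i$.
\end{proof}

A permutation of $\ZZ_N^2$ is a \emph{product permutation} if it has the form
$(x,y)\mapsto(\pi(x),\sigma(y))$, where $\pi$ and $\sigma$ are arbitrary
permutations of $\ZZ_N$. Such maps suffice to generate expanders.

\begin{lemma}\label{lem:expander}
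For every $\lambda>0$ there are arbitrarily large $D$ such that, for every
perfect square $N$, there are product permutations $g_1,\dots,g_D$ of $\ZZ_N^2$
satisfying
\[
 |\{(\omega,j)\colon\omega\in S,\ g_j\omega\in T\}|
 \le D\Big(\frac{|S||T|}{N^2}+\lambda\sqrt{|S||T|}\Big)
 \qquad\text{for all }S,T\subseteq\ZZ_N^2.
\]
\end{lemma}

\begin{proof}
The Margulis--Gabber--Galil graph (see~\cite[Theorem~8.2]{HLW}) is given by
eight permutations of an $N$-element set whose average is a symmetric matrix
with second eigenvalue at most $5\sqrt2/8$. Add eight copies of the identity,
and let $P$ be the new average. For all $i$ large enough in terms of $\lambda$,
the matrix $P^i\otimes P^i$ has norm at most $\lambda$ on vectors with sum zero.
It is an average of $D=16^{2i}$ product permutations. The inequality follows on
splitting the indicator vectors of $S$ and $T$ into a constant part and a part
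with sum zero.
\end{proof}

\section{Estimation above the threshold}\label{sec:upper}

In this section $\cF=\{K_3\}$, and we omit it from the notation. We write
$\tau(G)=e(G)-\ex(G)$, and $\Gamma_\theta$ for the random subgraph that keeps
each edge of $\Gamma$ independently with probability $\theta$.
Theorem~\ref{thm:threshold}(a) will follow from the next result.

\begin{theorem}\label{thm:sparsify}
For all $\eps,\theta\in(0,1)$ there is $L$ such that the following holds. If
$n\ge3$, $m\ge L\rs(n)$ and $\Gamma$ is an $n$-vertex graph with at most $m$
edges, then
\begin{enumerate}
\item $\ex(\Gamma)\le\log_2|\Forb(\Gamma)|\le\ex(\Gamma)+\eps m$, and
\item $\ex(\Gamma_\theta)/\theta=\ex(\Gamma)\pm\eps m$ with probability at least
$9/10$.
\end{enumerate}
\end{theorem}

The function $\rs$ appears because it controls graphs in which every edge is in
few triangles.

\begin{lemma}\label{lem:light}
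If every edge of an $n$-vertex graph $G$ lies in at most $D$ triangles, where
$D\ge1$, then $\tau(G)\le3\sqrt D\rs(n)$.
\end{lemma}

\begin{proof}
Let $\cT$ be a maximal family of edge-disjoint triangles, so that
$\tau(G)\le3|\cT|$. Call a triangle \emph{bad} if it is not in $\cT$ but all its
edges are covered by $\cT$. There are at most $D|\cT|$ bad triangles, and each
uses edges of three different members of $\cT$. Keep each member of $\cT$
independently with probability $a=(2D)^{-1/2}$, and then discard one member for
each bad triangle that survives. In expectation at least
$(a-a^3D)|\cT|=a|\cT|/2$ members remain. In their union every edge lies in
exactly one triangle, so $\rs(n)\ge3a|\cT|/2\ge a\tau(G)/2$.
\end{proof}

\begin{lemma}\label{lem:cover}
For all $\eps,\gamma\in(0,1)$ there is $L$ such that the following holds. If
$m\ge L\rs(n)$ and $\Gamma$ is an $n$-vertex graph with at most $m$ edges, then
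there is a family $\cC$ of at most $2^{\gamma m}$ subgraphs of $\Gamma$, each
with at most $\ex(\Gamma)+2\eps m$ edges, such that every triangle-free subgraph
of $\Gamma$ is contained in a member of $\cC$.
\end{lemma}

\begin{proof}
Let $\delta$ be given by Lemma~\ref{lem:container} for $c=1/\eps$. Put
$J=\lceil\delta^{-1}\ln(1/\eps)\rceil$, and let $d_0$ be given by the same lemma
for $\gamma/J$. Set $D=\lceil d_0/\eps\rceil$ and $L=3\sqrt D/\eps$.

Suppose that $G\subseteq\Gamma$ has $\tau(G)>2\eps m$. Take a family $\cH$ of
triangles of $G$ that is maximal subject to each edge lying in at most $D$ of
them, and let $X$ be the set of edges lying in exactly $D$. Every triangle of
$G-X$ belongs to $\cH$. Lemma~\ref{lem:light} therefore gives
$\tau(G)\le|X|+\eps m$, and so $|X|>\eps m$. As a hypergraph on $E(G)$, the
family $\cH$ is linear, has maximum degree $D$, and has average degree at least
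$\eps D\ge d_0$. By Lemma~\ref{lem:container}, the triangle-free subgraphs of
$G$ are covered by at most $2^{\gamma m/J}$ subgraphs, each with at most
$(1-\delta)e(G)$ edges.

Start from $\{\Gamma\}$ and, in each round, replace every graph $G$ with
$\tau(G)>2\eps m$ by these subgraphs. As $(1-\delta)^J\le\eps$, the process stops
within $J$ rounds. It ends with at most $2^{\gamma m}$ graphs $G$, each having
$e(G)=\ex(G)+\tau(G)\le\ex(\Gamma)+2\eps m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparsify}]
Let $\cC$ be given by Lemma~\ref{lem:cover} with $\eps/4$ in place of $\eps$ and
with $\gamma=\theta^2\eps^2/4$. Counting subgraphs of members of $\cC$ gives the
upper bound in (1). Counting subgraphs of a largest triangle-free subgraph $G_0$
of $\Gamma$ gives the lower bound.

By Hoeffding's inequality, a fixed $G\subseteq\Gamma$ satisfies
$e(G\cap\Gamma_\theta)=\theta e(G)\pm\theta\eps m/2$ except with probability
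$2e^{-2\gamma m}$. Since $m\ge L$, we may increase $L$ so that, with probability
at least $9/10$, this holds for all $G\in\cC\cup\{G_0\}$. Then $G_0$ gives the
lower bound in (2). The upper bound holds because every triangle-free subgraph
of $\Gamma_\theta$ lies in $G\cap\Gamma_\theta$ for some $G\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
As $Q_z$ is non-increasing in $\eps$, it is enough to show that
$Q_z(n,p,\eps)\le\eps m$ for every $\eps\in(0,1)$ and all large $n$, where
$m=pn^2$. We have $m/\rs(n)\to\infty$ and $\rs(n)\ge n-2$, so $n\le\eps m/2$ for
large $n$.

Query all degrees, which determines $e(\Gamma)$. Then query each entry of each
adjacency list independently with probability $\eps/20$, giving up if more than
$\eps m/2$ entries are selected. By Markov's inequality we give up with
probability at most $1/10$. The selected edges are distributed as
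$\Gamma_\theta$ with $\theta=1-(1-\eps/20)^2$. By Theorem~\ref{thm:sparsify},
applied with $\eps/2$, with probability at least $9/10$ the number
$\ex(\Gamma_\theta)/\theta$ is within $\eps m/2$ of $\ex(\Gamma)$ and within
$\eps m$ of $\log_2|\Forb(\Gamma)|$. It then determines both parameters
in~\eqref{eq:parameters} within $\eps p$.
\end{proof}

\section{Estimation below the threshold}\label{sec:lower}

\subsection{Embedding product lifts}

From now on $\cF$ is a finite non-empty family of non-bipartite graphs. We shall
encode vertex cover problems on digraphs of the following kind.

\begin{definition}
Let $B$ be a digraph, and assign a product permutation $g_\beta$ of
$\Omega=\ZZ_N^2$ to each arc $\beta$ of $B$. The resulting \emph{product lift}
of $B$ of order $N$ has vertex set $V(B)\times\Omega$. For each arc $\beta$ of
$B$ from $u$ to $u'$ and each $\omega\in\Omega$, it has an arc $(\beta,\omega)$
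from $(u,\omega)$ to $(u',g_\beta\omega)$.
\end{definition}

\begin{theorem}\label{thm:embedding}
There is an odd $k=k(\cF)\ge3$, equal to $3$ for $\cF=\{K_3\}$, with the
following property. For every digraph $B$ of maximum degree $\Delta\ge1$ and
every $\eta>0$ there are positive integers $t$ and $C_0$ such that the following
holds. Suppose we are given a $k$-system of order $N$ and density $\rho>0$, a
product lift $G$ of $B$ of order $N$, and integers
\begin{equation}\label{eq:size}
 d\ge C_0,\qquad n\ge C_0\big(N\rho^{-\Delta}+N^2/d\big).
\end{equation}
Then there are numbers $A$ and $M$, and for each spanning subdigraph
$G'\subseteq G$ a graph $\Gamma=\Gamma(G')$ on $[n]$ with ordered adjacency
lists, such that
\begin{enumerate}
\item $\Gamma$ has $t^2M$ edges and maximum degree at most $d$;
\item both $\ex(\Gamma,\cF)$ and $\log_2|\Forb(\Gamma,\cF)|$ are equal to
$t^2\big(A-\vc(G')\pm\eta N^2\big)$;
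\item for each query there is an arc of $G$ such that the answer to the query
depends only on whether this arc belongs to $G'$.
\end{enumerate}
For fixed $\cF$, $B$ and $\eta$, one can compute $A$, $M$ and $\Gamma(G')$ in
time polynomial in $n$.
\end{theorem}

The point is that $G$ has order $N^2$ arcs, while $n$ can be as small as
$N^{1+o(1)}$. We postpone the proof to Section~\ref{sec:embedding}.

\subsection{A hard family of product lifts}

The next lemma is a version of the vertex cover bound of~\cite{BOT} for product
lifts. Its proof combines known ideas: the distance bound for expander
codes~\cite{SS}, the use of dual distance against adaptive
algorithms~\cite{BOT,BHR}, and the reduction of~\cite{FGLSS}.

\begin{lemma}\label{lem:hard}
There are a digraph $B$ and $\kappa>0$ such that, for every large perfect square
$N$, some product lift $G$ of $B$ of order $N$ has the following property.
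Suppose that a randomized algorithm may ask whether arcs of $G$ belong to an
unknown spanning subdigraph $G'$, and that for every $G'$ it outputs
$\vc(G')\pm N^2/50$ with probability at least $2/3$. Then it asks at least
$\kappa N^2$ questions in the worst case.
\end{lemma}

\begin{proof}
Let $\delta=1/50$, so that $H(\delta)<1/4$. Take $D$ and $g_1,\dots,g_D$ from
Lemma~\ref{lem:expander} with $\lambda=\delta/2$. By the Gilbert--Varshamov
bound, we may take $D$ so large that there is a linear code $W\subseteq\FF_2^D$
of dimension at least $3D/4$ and minimum weight at least $\delta D$. Let
$U=W^\perp$, so that $|U|\le2^{D/4}$, and put $\kappa=\delta^2D/2$.

For $b\in\FF_2^{\Omega\times[D]}$, consider the equations
\begin{equation}\label{eq:linear}
 x_\omega(j)+y_{g_j\omega}(j)=b(\omega,j)\qquad(\omega\in\Omega,\ j\in[D])
\end{equation}
in the $2N^2$ unknowns $x_\omega,y_\omega\in U$. Let $Y$ be the subspace of
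those $b$ for which they have a solution. Call $b$ \emph{far} if every
assignment violates more than $DN^2/20$ equations. As $|Y|\le2^{DN^2/2}$, a
uniformly random $b$ fails to be far with probability at most
\[
 2^{(1/2+H(1/20)-1)DN^2}\le2^{-DN^2/5}.
\]

We claim that every non-zero $f\in Y^\perp$ has weight $w\ge\kappa N^2$. For
each $\omega$, orthogonality to $Y$ forces the vectors $(f(\omega,j))_j$ and
$(f(g_j^{-1}\omega,j))_j$ to lie in $W$. Let $S$ and $T$ be the sets of $\omega$
for which the first and the second of them, respectively, is non-zero. Then
\[
 \delta D\sqrt{|S||T|}\le w\le
 D\Big(\frac{|S||T|}{N^2}+\frac\delta2\sqrt{|S||T|}\Big).
\]
Hence $\sqrt{|S||T|}\ge\delta N^2/2$, which proves the claim. It follows that
any set of fewer than $\kappa N^2$ coordinates of a uniformly random $b\in Y$ is
uniformly distributed. A decision tree of depth less than $\kappa N^2$ therefore
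reaches each of its leaves with the same probability whether $b$ is uniform in
$Y$ or uniform in the whole space. So, for large $N$, no randomized algorithm
that reads fewer than $\kappa N^2$ coordinates can accept every $b\in Y$ and
reject every far $b$, each with probability at least $2/3$.

Let $B$ have vertex set $\{0,1\}\times U$. Join every two vertices with the same
first coordinate by an arc carrying the identity. For each $j\in[D]$ and
$c,c'\in U$, add an arc from $(0,c)$ to $(1,c')$ carrying $g_j$. Let $G$ be the
resulting lift. Define $G_b\subseteq G$ by keeping all lifts of the arcs of the
first kind, and keeping the lift at $\omega$ of the arc indexed by $(j,c,c')$
exactly when $c(j)+c'(j)\ne b(\omega,j)$. The presence of each arc depends on at
most one coordinate of $b$.

The independent sets of $G_b$ correspond to the partial assignments that violate
no equation of~\eqref{eq:linear}. If $b\in Y$, the independence number is thus
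$2N^2$. If $b$ is far, it is less than $2N^2-N^2/20$, because each unassigned
unknown occurs in only $D$ equations. An estimate of $\vc(G_b)$ within $N^2/50$
distinguishes these two cases.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorems~\ref{thm:threshold}(b) and~\ref{thm:general}]
Let $B$ and $\kappa$ be as in Lemma~\ref{lem:hard}, let $\Delta$ be the maximum
degree of $B$, and apply Theorem~\ref{thm:embedding} with $\eta=1/100$. Let
$C\ge\max\{C_0,2\Delta,2\Delta c_k\}$, and let $c>0$ be a small constant. Put
$d=\lfloor pn\rfloor\ge C_0$, and let $N$ be the largest perfect square not
exceeding $cn\sqrt p$. As $n\sqrt p\ge\sqrt n$, we have $N\to\infty$, and
$cn\sqrt p/2\le N\le n$ for large $n$.

In both theorems, Lemma~\ref{lem:systems} provides a $k$-system of order $N$ and
density
\[
 \rho\ge\tfrac2{27}\,p^{1/(2\Delta)}.
\]
Indeed, in Theorem~\ref{thm:threshold}(b) we have
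$r(N)^{2\Delta}\ge p(N)\ge p(n)$, and in Theorem~\ref{thm:general} we have
$e^{-2\Delta c_k\sqrt{\log N}}\ge p$. Consequently
\[
 N\rho^{-\Delta}+N^2/d\le\big((27/2)^\Delta c+2c^2\big)n,
\]
so~\eqref{eq:size} holds if $c$ is small enough. Let $G$ be the lift from
Lemma~\ref{lem:hard}, and choose the constant $\eps_0$ so that
$\eps_0pn^2<\min\{\kappa,1/100\}N^2$.

Suppose that an algorithm estimates $z(\Gamma(G'))$ within $\eps_0p$. By
Theorem~\ref{thm:embedding}(1), its output determines $\ex(\Gamma(G'),\cF)$ or
$\log_2|\Forb(\Gamma(G'),\cF)|$ within $N^2/100$. By (2), it determines
$\vc(G')$ within $N^2/50$. By (3), each of its queries can be answered by asking
about one arc. It therefore makes at least $\kappa N^2>\eps_0pn^2$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
There is $\gamma>0$ such that it is NP-hard to approximate $\vc(J)$ within
$\gamma N$ for cubic graphs $J$ on $N$ vertices~\cite{AK}. Identify $V(J)$ with
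$\ZZ_N$, and split $E(J)$ greedily into five matchings. Let $\pi_j$ exchange the
ends of each edge of the $j$th matching and fix all other vertices.

Let $B$ consist of five directed triangles $uv_jv_j'$ sharing the vertex $u$, so
that $\Delta=10$. Assign $(x,y)\mapsto(\pi_j(x),y)$ to the arc $v_j'u$, and the
identity to all other arcs. For each $j$, each edge of the $j$th matching and
each $y\in\ZZ_N$, put into $G'$ the lifts at $(x,y)$ of the three arcs of the
$j$th triangle, where $x$ is a fixed end of the edge. Apart from isolated
vertices, $G'$ consists of $N$ disjoint copies of $J$ with every edge subdivided
twice. Hence $\vc(G')=N(\vc(J)+e(J))$.

Apply Theorem~\ref{thm:embedding} with $\eta=\gamma/2$, with the explicit
$k$-system of Lemma~\ref{lem:systems}, and with $d=N$ and
$n=\lceil2C_0Ne^{10c_k\sqrt{\log N}}\rceil$. If $C$ is large enough, then
$n^2e^{-C\sqrt{\log n}}\le\gamma N^2/2$ for all large $N$. An approximation to
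$z_\cF(\Gamma(G'))$ or $d_\cF(\Gamma(G'))$ within $e^{-C\sqrt{\log n}}$ thus
gives $\vc(G')$ within $\gamma N^2$, and $\vc(J)$ within $\gamma N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:embedding}}\label{sec:embedding}

We first encode vertex cover in a graph of bounded degree, in the spirit of
Yannakakis~\cite{Yan}. We then identify vertices of this graph until few remain,
without merging edges or creating forbidden subgraphs. Finally we take a bounded
blow-up, which makes counting subgraphs equivalent to optimizing.

Choose $F\in\cF$ minimal in the homomorphism order: if a member of $\cF$ has a
homomorphism to $F$, then $F$ has a homomorphism to that member. As
in~\cite{Alon}, we pass to the \emph{core} $K$ of $F$, a smallest subgraph of
$F$ to which $F$ has a homomorphism. Every endomorphism of $K$ is an
automorphism, and $K$ is not bipartite. Write $V(K)=\{0,\dots,h-1\}$, in such a
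way that $0,1,\dots,k-1$ is an odd cycle. This defines $k$.

Each graph constructed below comes with a homomorphism to $K$, whose value at a
vertex is the \emph{type} of that vertex. A \emph{transversal cycle} is a cycle
$v_0v_1\dots v_{k-1}$ in which $v_i$ has type $i$.

\begin{proposition}\label{prop:core}
If a graph $\Gamma$ with a homomorphism to $K$ has no transversal cycle, then it
is $\cF$-free.
\end{proposition}

\begin{proof}
If $\Gamma$ contains $F'\in\cF$, then $F'$ maps to $K\subseteq F$, and so $F$
maps to $F'$. This gives a homomorphism $K\to\Gamma$. Its composition with
$\Gamma\to K$ is an automorphism of $K$. Precomposing with the inverse of that
automorphism gives a type-preserving homomorphism $K\to\Gamma$, whose image
contains a transversal cycle.
\end{proof}

\subsection{A graph of bounded degree}

For a digraph $G$ we define a graph $\Lambda(G)$. For each vertex $u$ of $G$,
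take an edge $u^0u^1$, where $u^i$ has type $i$. We call it the \emph{main wire}
of $u$. For each arc from $u$ to $u'$, take a path $x_0x_1\dots x_{3k+1}$ in
which $x_0x_1=u^0u^1$, $x_{3k}x_{3k+1}=u'^0u'^1$, and all other vertices are new.
Give $x_j$ the type $j\bmod k$. The edges $w_j=x_jx_{j+1}$, for $0\le j\le3k$,
are also called \emph{wires}. For each $j=1,\dots,3k$, extend the path
$x_{j-1}x_jx_{j+1}$ to a type-preserving copy of $K$, using $h-3$ new vertices
and $e(K)-2$ new edges. This copy is the $j$th \emph{cell} of the arc, and the
union of the $3k$ cells is the \emph{gadget} of the arc.

The graph formed by the wires has girth at least $2(3k-1)>2k$. In particular,
different cells have different pairs $\{x_{j-1},x_{j+1}\}$, and no such pair is
a wire. So $\Lambda(G)$ is a simple graph, and each edge that is not a wire lies
in exactly one cell. Each cell contains one transversal cycle, which passes
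through both of its wires.

\begin{lemma}\label{lem:cycles}
Every transversal cycle of $\Lambda(G)$ lies in a cell.
\end{lemma}

\begin{proof}
The transversal cycle of a cell consists of two wires and a \emph{return path}
with $k-2$ edges. The inner vertices of the return path have no neighbours
outside the cell, so a transversal cycle that uses one of its edges uses all of
them. Thus any transversal cycle $Z$ consists of $a$ return paths and $b$ wires,
where $a(k-2)+b=k$.

Traverse $Z$ in the order of the types, and replace each return path by the two
wires of its cell, traversed backwards. This gives a closed walk of length
$2a+b\le2k$ along wires. By the girth bound the walk lies in a tree, so it
crosses each wire equally often in the two directions. Hence $b=2a$, which gives
$a=1$ and $b=2$, and the two wires of $Z$ are those of the cell containing its
return path.
\end{proof}

The \emph{switch} of an arc is the edge of its first cell that joins the types
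$k-1$ and $0$. It is not a wire. Given a spanning subdigraph $G'\subseteq G$, we
call a cell \emph{intact} unless it is the first cell of an arc outside $G'$.
Put $\ell=(3k-1)/2$, which is an integer.

\begin{lemma}\label{lem:hitting}
The least size of a set of edges of $\Lambda(G)$ meeting every intact cell is
$\vc(G')+\ell e(G)$, and it is attained by a set of wires.
\end{lemma}

\begin{proof}
Any other edge may be replaced by a wire of its cell, so we consider only sets
of wires. Fix the set $X\subseteq V(G)$ of vertices whose main wires are chosen,
and consider one arc. The disjoint pairs
$\{w_1,w_2\},\dots,\{w_{3k-2},w_{3k-1}\}$ force us to choose at least $\ell$ of
$w_1,\dots,w_{3k-1}$. If the arc is outside $G'$ or its tail is in $X$, then
$w_2,w_4,\dots,w_{3k-1}$ suffice. If its head is in $X$, then
$w_1,w_3,\dots,w_{3k-2}$ suffice. In the remaining case, the pairs
$\{w_0,w_1\},\dots,\{w_{3k-1},w_{3k}\}$ force $\ell+1$ of these wires. So the
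total is at least $|X|+\ell e(G)$ plus the number of arcs of $G'$ not covered by
$X$, and hence at least $\vc(G')+\ell e(G)$. A minimum vertex cover $X$ attains
this value.
\end{proof}

\subsection{Identifying vertices}

Let $B$, $\eta$, $G$ and a $k$-system $\cS$ of density $\rho$ be as in
Theorem~\ref{thm:embedding}. We may assume that $\eta<1$. Put
\[
 \xi=\frac{\eta}{(6k+1)e(B)},\qquad L=\lceil\rho^{-1}\ln(1/\xi)\rceil,
\]
and fix $t$ as in Lemma~\ref{lem:local}. We start by covering most of $\Omega$
with translates of $\cS$, a device familiar from multiparty
communication~\cite{CFL}.

\begin{lemma}\label{lem:coordinates}
There are a set $\Omega^*\subseteq\Omega$ of size at least $(1-\xi)N^2$, a
colouring $\chi\colon\Omega^*\to[L]$, and functions $\phi_0,\dots,\phi_{h-1}$ on
$\Omega^*$, each taking at most $hN$ values, such that
$\omega=(\phi_0(\omega),\phi_1(\omega))$ and the following hold within each
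colour class.
\begin{enumerate}
\item If $\omega\ne\omega'$, then $\phi_i(\omega)=\phi_i(\omega')$ for at most
one $i$.
\item If $\phi_i(\omega^{i-1})=\phi_i(\omega^i)$ for $i=0,\dots,k-1$, with
superscripts modulo $k$, then $\omega^0=\dots=\omega^{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every translate of $\cS$ is a $k$-system, and its projection to the first two
coordinates is injective. The projection of a random translate contains any
given point of $\Omega$ with probability $\rho$. We may therefore choose $L$
translates greedily so that their projections cover a set $\Omega^*$ containing
all but at most $(1-\rho)^LN^2\le\xi N^2$ points. For $\omega\in\Omega^*$, let
$\chi(\omega)$ be the index of the first translate that covers it, and let
$(\phi_0(\omega),\dots,\phi_{k-1}(\omega))$ be the member of that translate
lying over $\omega$. This gives (2), and gives (1) for the functions defined so
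far.

Define $\phi_i$ for $i=k,\dots,h-1$ in turn. For each $j<i$, at most $N$ points
share a given colour and a given value of $\phi_j$, since by (1) one of
$\phi_0,\phi_1$ is injective on them. So each point shares its colour and some
$\phi_j$, $j<i$, with fewer than $hN$ others. Choose $\phi_i$ greedily, using at
most $hN$ values, so that it separates all such pairs. This preserves (1).
\end{proof}

Set $\chi=0$ outside $\Omega^*$. Let $G^*$ be the spanning subdigraph of $G$
formed by the arcs $(\beta,\omega)$ with $\omega\in\Omega^*$, so that
\begin{equation}\label{eq:lost}
 e(G)-e(G^*)\le\xi e(G).
\end{equation}
Forgetting the $\Omega$-coordinate gives a type-preserving, locally injective
homomorphism $v\mapsto\bar v$ from $\Lambda(G^*)$ to $\Lambda(B)$. It maps the
gadget of $(\beta,\omega)$ isomorphically onto the gadget of $\beta$. We give
each vertex $v$ of $\Lambda(G^*)$, of type $i$ say, a \emph{label}.
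\begin{itemize}
\item If $v$ is not on a main wire, then it lies in the gadget of a single arc
$(\beta,\omega)$. Its label is $(\bar v,\phi_i(\omega),\chi(\omega))$.
\item Suppose that $v$ is on the main wire of $(u,\omega)$, where
$\omega=(\omega_0,\omega_1)$. For each arc $\beta$ of $B$ incident with $u$, let
$(\beta,\omega_\beta)$ be the arc of $G$ over $\beta$ incident with $(u,\omega)$.
The label of $v$ is $\big(\bar v,\omega_i,(\chi(\omega_\beta))_\beta\big)$.
\end{itemize}
There are at most $|V(\Lambda(B))|\,hN(L+1)^\Delta$ labels. They have the
following property.
\begin{itemize}
\item[($*$)] If two vertices of type $i$ have the same label and lie in the
gadgets of $(\beta,\omega)$ and $(\beta,\omega')$, then
$\chi(\omega)=\chi(\omega')$ and $\phi_i(\omega)=\phi_i(\omega')$.
\end{itemize}
This is immediate except on the main wires at the heads of the two arcs. There
the labels record the $i$th coordinates of $g_\beta\omega$ and $g_\beta\omega'$.
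These determine the $i$th coordinates of $\omega$ and $\omega'$ because
$g_\beta$ is a product permutation.

Let $\Delta'$ be the maximum degree of $\Lambda(B)$, and put
$q=\lfloor d/(t\Delta')\rfloor$. We take $C_0\ge t\Delta'$, so that
$q\ge d/(2t\Delta')$. Split the vertices with each label into as few classes of
size at most $q$ as possible, and let $\Theta$ be obtained from $\Lambda(G^*)$
by identifying each class to a single vertex. The graph $\Theta$ inherits the
homomorphisms to $\Lambda(B)$ and $K$. It has maximum degree at most $d/t$, and
\begin{equation}\label{eq:vertices}
 |V(\Theta)|\le|V(\Lambda(B))|\big(hN(L+1)^\Delta+N^2/q\big).
\end{equation}

\begin{lemma}\label{lem:quotient}
The identification is a bijection on edges, and every transversal cycle of
$\Theta$ is the image of the transversal cycle of a cell of $\Lambda(G^*)$.
\end{lemma}

\begin{proof}
Two edges with the same image lie over the same edge of $\Lambda(B)$. If this is
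a main wire, then the labels of the two ends record both coordinates of
$\omega$, and the edges coincide. Otherwise they lie in the gadgets of two arcs
$(\beta,\omega)$ and $(\beta,\omega')$ over the same $\beta$. By ($*$), the
points $\omega$ and $\omega'$ have the same colour and agree in two of the
functions $\phi_i$. Lemma~\ref{lem:coordinates}(1) gives $\omega=\omega'$, and
again the edges coincide.

Now let $Z$ be a transversal cycle of $\Theta$. For $i\in\ZZ_k$, let $e_i$ be
the edge of $\Lambda(G^*)$ corresponding to the edge of $Z$ between the types
$i$ and $i+1$. By Lemma~\ref{lem:cycles}, the image of $Z$ in $\Lambda(B)$ lies
in a cell of some arc $\beta$. We claim that each $e_i$ lies in the gadget of an
arc $(\beta,\omega^i)$ of $G^*$. This is clear unless $e_i$ is the main wire of
some $(u,\omega)$. A cell contains at most one main wire, so in that case
$e_{i-1}$ lies in the gadget of an arc $(\beta,\omega^{i-1})$ of $G^*$. The ends
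of type $i$ of $e_{i-1}$ and $e_i$ have the same label, whence
$\chi(\omega_\beta)=\chi(\omega^{i-1})\ne0$. We may thus take
$\omega^i=\omega_\beta$, which proves the claim.

By ($*$), all the $\omega^i$ have the same colour and
$\phi_i(\omega^{i-1})=\phi_i(\omega^i)$ for every $i$. By
Lemma~\ref{lem:coordinates}(2) they are equal. Hence the edges $e_i$ lie in one
gadget, and so in one cell.
\end{proof}

The vertices of a cell have distinct types, so each cell survives in $\Theta$ as
a copy of $K$. We keep the terms cell, wire and switch for the images in
$\Theta$.

\subsection{Switching and blowing up}

We now delete the switches of the arcs outside $G'$, in a way that does not
affect the degrees.

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Add to $\Theta$ a twin $\hat v$ of each vertex $v$, of the same type. For each
arc of $G^*$, replace its switch $vv'$ by the two edges
\[
 vv'\text{ and }\hat v\hat v'\quad\text{if the arc is in }G',
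 \qquad
 v\hat v'\text{ and }\hat vv'\quad\text{otherwise}.
\]
Call the result $\Theta(G')$. Its degrees and its number $M$ of edges do not
depend on $G'$, and its maximum degree is at most $d/t$. Let $\Gamma=\Gamma(G')$
be $\Theta(G')[t]$, together with enough isolated vertices to make $n$ in all.
This is possible by~\eqref{eq:size} and~\eqref{eq:vertices} if $C_0$ is large
enough, and (1) holds.

Order the adjacency list of a copy of $v$ in blocks of $t$ entries, one block
for each edge of $\Theta$ at $v$, in a fixed order. Do the same for a copy of
$\hat v$, using only the switches at $v$. Each entry of a list, and each pair of
vertices, then concerns at most one edge of $\Theta$. By
Lemma~\ref{lem:quotient}, that edge is the switch of at most one arc. This
proves (3).

It remains to prove (2). Put $T=\vc(G'\cap G^*)+\ell e(G^*)$. We shall show that
\begin{equation}\label{eq:sandwich}
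 t^2(M-T)\le\ex(\Gamma,\cF)\le\log_2|\Forb(\Gamma,\cF)|
 \le t^2\big(M-T+6k\xi e(G)\big).
\end{equation}
All neighbours of a twin have the same type, so no twin lies on a transversal
cycle. By Lemma~\ref{lem:quotient}, the transversal cycles of $\Theta(G')$ are
therefore those of the intact cells. By Lemma~\ref{lem:hitting}, applied to
$G'\cap G^*\subseteq G^*$, we can destroy all of them by deleting $T$ wires. The
blow-up of what remains has no transversal cycle, and is $\cF$-free by
Proposition~\ref{prop:core}. This gives the first inequality. The second holds
because subgraphs of $\cF$-free graphs are $\cF$-free.

For the third, let $s\le3ke(G)$ be the number of intact cells. Each of them
blows up to a copy of $K[t]$ in $\Gamma$. Choose a graph from the family of
Lemma~\ref{lem:local} in each of these copies, and delete from $\Gamma$ every
edge that lies in one of the copies but not in the graph chosen there. There are
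at most $2^{\xi t^2s}$ resulting graphs $R$, and every $\cF$-free subgraph of
$\Gamma$ is contained in one of them.

Fix such an $R$. For each vertex of $\Theta(G')$, select one of its $t$ copies
uniformly and independently. The selected vertices induce in $R$ a graph $R'$,
which we regard as a subgraph of $\Theta(G')$. Its expected number of edges is
$e(R)/t^2$, and the expected number of intact cells that it contains entirely is
at most $\xi s$. If $R'$ contains exactly $j$ intact cells, then the edges
missing from $R'$, together with one edge from each of these $j$ cells, meet
every intact cell. So $e(R')\le M-T+j$ by Lemma~\ref{lem:hitting}. Taking
expectations gives $e(R)\le t^2(M-T+\xi s)$. Summing $2^{e(R)}$ over all $R$
proves~\eqref{eq:sandwich}.

By~\eqref{eq:lost}, we have $\vc(G'\cap G^*)=\vc(G')\pm\xi e(G)$. Since
$(6k+1)\xi e(G)=\eta N^2$, statement (2) follows from~\eqref{eq:sandwich} with
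$A=M-\ell e(G^*)$. Finally, $K$ and $t$ are fixed, and all other choices were
explicit or made greedily among polynomially many options. The construction
therefore takes polynomial time.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:threshold} ties the threshold for sublinear estimation to
$r(n)$, but it does not improve either bound in~\eqref{eq:rs}. It also leaves
open the densities between $r(n)^C$ and $r(n)$. The power comes from the labels
in Section~\ref{sec:embedding}, which record one colour for each incident arc,
and we do not know whether it is needed.

For the combinatorial statements there is no such gap. A graph attaining
$m=\rs(n)$ has $\ex(\Gamma,\{K_3\})=2m/3$, has $7^{m/3}$ triangle-free spanning
subgraphs, and the expectation of $\ex(\Gamma_\theta,\{K_3\})/\theta$ is
$(1-\theta^2/3)m$. Both conclusions of Theorem~\ref{thm:sparsify} fail for it
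when $\eps$ is small. So the relation between counting and optimizing noted
in~\cite{HKLLS} holds with error $o(m)$ whenever $m/\rs(n)\to\infty$, and fails
at $m=\rs(n)$.

For other finite families we have proved only the lower bound, and it would be
good to have a matching threshold in terms of a natural extremal function. For
infinite families, finiteness was used only to choose $F$ in
Section~\ref{sec:embedding}. Theorems~\ref{thm:general} and~\ref{thm:time}
therefore hold for every family of non-bipartite graphs that has a minimal
member in the homomorphism order. The family of all odd cycles has none, and we
ask which monotone properties admit sublinear estimation at density
$n^{-\delta}$ for some $\delta>0$.

\end{document}
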